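\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hv}{\hat v}
\newcommand{\hr}{\hat r}

\title{Tight Nash Social Welfare Bounds for Strategic Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Market mechanisms divide resources by giving each agent a budget of artificial money. When the agents are strategic, the outcome need not maximize the \emph{Nash social welfare}, the geometric mean of their utilities. Br\^anzei, Gkatzelis, and Mehta showed that the price of anarchy for this objective lies between $e^{1/e}\approx1.445$ and $2$, both for the Trading Post mechanism with concave valuations and for the Fisher market mechanism with linear valuations.

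We show that the price of anarchy of Trading Post is exactly
\[
\Gamma=\max_{0<t\le1}\big(t(2-t)\big)^{-2t}\approx1.51235 .
\]
The upper bound holds for all concave valuations and all budgets. The lower bound holds for linear valuations and equal budgets, even at the best equilibrium. For linear valuations the guarantee extends to correlated equilibria, but not to coarse correlated equilibria. For the Fisher market mechanism we prove the same upper bound for all CES substitutes. With linear valuations its price of anarchy is at least $1.499$ and strictly less than $\Gamma$.
\end{abstract}

\section{Introduction}

A common way to share divisible resources is to imitate a market. Each participant receives a budget, the goods receive prices, and everyone buys what she likes best. For homogeneous valuations, the equilibrium of this \emph{Fisher market} maximizes the budget-weighted geometric mean of the utilities \cite{EG,Eis}. This objective, the \emph{Nash social welfare} (NSW), originates in bargaining theory \cite{Nash} and is a standard way of balancing fairness against efficiency.

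The valuations are usually private, so the market has to be run as a game. In the \emph{Fisher market mechanism}, the agents report valuations and receive the market equilibrium of their reports. In the \emph{Trading Post mechanism} of Shapley and Shubik \cite{SS}, they place money directly on the goods, and each good is divided in proportion to the bids. In both games an agent can move prices in her favor. The resulting loss is measured by the \emph{price of anarchy}, the worst ratio between the optimal NSW and the NSW at a Nash equilibrium.

Br\^anzei, Gkatzelis, and Mehta \cite{BGM} proved that this ratio is at most $2$ for Trading Post with concave valuations and for the Fisher market mechanism with linear valuations. They also gave a lower bound of $e^{1/e}$ for both. This leaves the following question.
\begin{quote}
\emph{Exactly how much Nash social welfare can strategic behavior destroy? Is the answer the same for the two mechanisms?}
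\end{quote}

\subsection{Our Results}

Our bounds involve the constant $\Gamma=\max_{0<t\le1}(t(2-t))^{-2t}\approx1.51235$. We begin with the Fisher market.

\medskip
\noindent\textsc{Theorem} (informal). \emph{For linear valuations and any tie-breaking rule, the price of anarchy of the Fisher market mechanism is at least $1.499$ and strictly less than $\Gamma$. For CES valuations with exponent in $(0,1)$, it is at most $\Gamma$.}
\medskip

Our main result settles the question for Trading Post.

\medskip
\noindent\textsc{Theorem} (informal). \emph{The price of anarchy of Trading Post with concave valuations is exactly $\Gamma$. There are linear instances with equal budgets in which every Nash equilibrium loses a factor arbitrarily close to $\Gamma$. For linear valuations, the upper bound also holds at every correlated equilibrium.}
\medskip

Thus neither of the earlier bounds is tight. Moreover, for perfect substitutes the Fisher market is strictly better than Trading Post in the worst case, which reverses the order found in \cite{BGM} for perfect complements. We do not determine the exact constant for the linear Fisher market, where our two bounds differ by less than one percent.

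The upper bounds come from a guarantee for each individual agent. If a bundle costs $c\ge1/2$ times her budget at the equilibrium prices, then she obtains at least a fraction $1/c-1/(4c^2)$ of its value. For Trading Post this follows from a small deviation in the direction of the bundle. For the Fisher market more work is needed, because the spending of the other agents reacts to a deviation.

\subsection{Related Work}

The closest work is \cite{BGM}, and to our knowledge its bounds have not been improved. We use three of its ideas: charging each agent for the equilibrium price of her optimal bundle, the exchange argument in Lemma~\ref{lem:mono}, and lower bounds in which some agents get a private good almost for free and spend their budgets elsewhere.

Garg, Tao, and V\'egh \cite{GTV} proved that competitive equilibria with concave valuations approximate the NSW within the tight factor $e^{1/e}$. Their agents take prices as given. Our Lemma~\ref{lem:sum} is the analogue of their bound for agents who anticipate prices.

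Johari and Tsitsiklis \cite{JT} proved that proportional allocation attains $3/4$ of the optimal utilitarian welfare when utilities are quasilinear. Our use of first-order conditions follows their approach, and identity~\eqref{eq:id} below generalizes the quadratic inequality behind their constant. Randomized equilibria of that game are studied in \cite{CV,CST}. For fixed budgets, Feldman, Lai, and Zhang \cite{FLZ} and Zhang \cite{Zhang} studied existence, utilitarian welfare, and approximate envy-freeness.

The Fisher market game was introduced by Adsul et al.\ \cite{ABGMS}. They showed that an agent can break ties in her favor by perturbing her report, and they analyzed deviations by rescaling prices along alternating paths. We use versions of both ideas in Section~\ref{sec:fisherlin}. Cole and Tao \cite{CT} showed that the loss vanishes in large markets with gross substitutes.

\section{Preliminaries}

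There are $n$ agents and a set $M$ of $m$ divisible goods, each in unit supply. Agent $i$ has a budget $B_i>0$ and a concave, non-decreasing valuation $u_i:[0,1]^m\to\R_{\ge0}$ that is not identically zero. Let $\cB=\sum_iB_i$. An allocation $x$ gives each agent a bundle $x_i\in[0,1]^m$, with $\sum_ix_{ij}\le1$ for every good $j$. Its Nash social welfare is
\[
\NSW(x)=\prod_iu_i(x_i)^{B_i/\cB}.
\]
We write $x^*$ for a maximizer, chosen so that all goods are fully allocated. The price of anarchy of a mechanism is the supremum of $\NSW(x^*)/\NSW(x)$ over all instances and all outcomes $x$ of Nash equilibria. Equilibria are pure unless stated otherwise. For a vector $p$ and a set $S$ of goods, $p(S)=\sum_{j\in S}p_j$.

\medskip
\noindent\textbf{Valuation Functions.} A valuation is \emph{linear} if $u_i(z)=v_i\cdot z$, in which case the goods are perfect substitutes. It is \emph{CES} with exponent $\rho\in(0,1)$ if $u_i(z)=(\sum_jv_{ij}z_j^\rho)^{1/\rho}$.

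\medskip
\noindent\textbf{The Constant.} Let $\ell(t)=-2t\ln(t(2-t))$. This function is positive on $(0,1)$ and tends to zero at both ends. Its second derivative $-2/t+2/(2-t)+4/(2-t)^2$ is strictly increasing and $\ell'(1)=0$, so $\ell'$ has at most one zero in $(0,1)$. Hence $\ell$ has a unique maximizer $\tau$. Numerically, $0.238<\tau<0.24$. We put
\[
\mu=\ell(\tau)\approx0.41367,\qquad \Gamma=e^\mu .
\]

\noindent\textbf{An Individual Guarantee.} We will show that equilibrium outcomes have the following property.

\begin{definition}
An allocation $x$ is \emph{secure} at prices $p\ge0$ if, for every agent $i$, bundle $y\in[0,1]^m$, and $t\in(0,1]$,
\[
2t\,(p\cdot y)\le B_i\quad\Longrightarrow\quad u_i(x_i)\ge t(2-t)\,u_i(y).
\]
\end{definition}

\begin{lemma}\label{lem:sum}
If $x$ is secure at $p$, then $u_i(y)\le\Gamma^{\,p\cdot y/B_i}\,u_i(x_i)$ for all $i$ and $y$. If also $p(M)=\cB$, then $\NSW(x^*)\le\Gamma\cdot\NSW(x)$.
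\end{lemma}
\begin{proof}
Let $c=p\cdot y/B_i$. If $c\le1/2$, take $t=1$. Otherwise take $t=1/(2c)$ and note that $1/(t(2-t))=e^{c\ell(t)}\le\Gamma^c$. For the second claim, take $y=x_i^*$, raise the inequality to the power $B_i/\cB$, and multiply over $i$, using $\sum_ip\cdot x_i^*=\cB$.
\end{proof}

Each proof of security uses the identity
\begin{equation}\label{eq:id}
2t(1-\xi)y+\xi^2=t(2-t)\,y+y(t-\xi)^2+(1-y)\xi^2 ,
\end{equation}
whose last two terms are nonnegative when $y\in[0,1]$.

\section{The Fisher Market Mechanism}

A \emph{market equilibrium} consists of prices and an allocation such that the goods are sold out and each agent spends her budget on a best affordable bundle in $\R^m_{\ge0}$. Suppose that the valuations are linear or CES and that every good is valued by someone. Then a market equilibrium exists, its prices are positive, and the equilibrium allocations are exactly the maximizers of the NSW \cite{EG,Eis}.

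\begin{definition}[Fisher Market Mechanism]
Fix $\rho\in(0,1]$. Each agent $i$ reports a nonzero vector $s_i\in\R^m_{\ge0}$, which stands for the valuation $(\sum_js_{ij}z_j^\rho)^{1/\rho}$. Goods for which all reports are zero are removed and priced at zero. The outcome is a market equilibrium of the reported valuations, selected by an arbitrary fixed tie-breaking rule.
\end{definition}

\subsection{Fisher Market: Perfect Substitutes}\label{sec:fisherlin}

In this subsection the valuations and the reports are linear. The \emph{best goods} of agent $k$ at prices $p$ are the maximizers of $s_{kj}/p_j$ among the goods with $s_{kj}>0$. A bundle that exhausts her budget is optimal for her report exactly when she spends only on best goods.

\begin{theorem}\label{thm:fisherUB}
With linear valuations, every Nash equilibrium outcome of the Fisher market mechanism is secure at its prices. Hence the price of anarchy is at most $\Gamma$.
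\end{theorem}

Fix an agent $i$ and the reports of the others. It is convenient to describe her deviations by what she spends. A \emph{position} is a vector $a\in\R^m_{\ge0}$, whose total may differ from $B_i$. A price vector $p$ \emph{supports} $a$ if it is positive on every good reported by another agent, and the other agents can spend their budgets on best goods so that each good $j$ receives exactly $p_j-a_j$ from them.

Supporting prices exist: replace $i$ by one buyer for each $j$ with $a_j>0$, who has budget $a_j$ and wants only good $j$, and take a market equilibrium. Also, whatever $i$ reports, the resulting prices support her resulting spending.

\begin{lemma}\label{lem:mono}
If $p$ supports $a$, $p'$ supports $a'$, and $a\le a'$, then $p\le p'$.
\end{lemma}
\begin{proof}
Let $S=\{j:p_j>p'_j\}$. Suppose that an agent $k\ne i$ spends on some $j\in S$ at $p$ and on some $l\notin S$ at $p'$. Then
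\[
\frac{s_{kl}}{p'_l}\ge\frac{s_{kj}}{p'_j}>\frac{s_{kj}}{p_j}\ge\frac{s_{kl}}{p_l}\ge\frac{s_{kl}}{p'_l},
\]
which is impossible. So every other agent who spends on $S$ at $p$ spends her whole budget on $S$ at $p'$. Therefore $p(S)\le p'(S)$, and $S$ is empty.
\end{proof}

In particular, the supporting prices $p$ of a position $a$ are unique. Define its \emph{value} by $V(a)=\sum_jv_{ij}a_j/p_j$, with $0/0=0$. Lemma~\ref{lem:mono} implies that
\begin{equation}\label{eq:withdraw}
\text{reducing $a_j$ by $\delta\in(0,a_j]$ lowers $V$ by at most $\delta\, v_{ij}/p_j$.}
\end{equation}
The next lemma, a variant of the conflict removal of \cite{ABGMS}, disposes of tie-breaking.

\begin{lemma}\label{lem:tie}
At a Nash equilibrium with allocation $x$, every position $a$ with $a(M)=B_i$ satisfies $V(a)\le u_i(x_i)$.
\end{lemma}
\begin{proof}
Let $p'$ support $a$, and let $z$ be a corresponding allocation, so that $V(a)=v_i\cdot z_i$ and $p'\cdot z_i=B_i$. Let agent $i$ report $p'+\epsilon v_i$ on the goods with $p'_j>0$, and zero elsewhere. The market then consists of exactly these goods, and the selected allocation $z^\epsilon$ maximizes
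\[
\Phi_\epsilon(y)=(p'\cdot y_i+\epsilon\,v_i\cdot y_i)^{B_i}\prod_{k\ne i}(s_k\cdot y_k)^{B_k}.
\]
The allocation $z$ is a market equilibrium for $\epsilon=0$, so it maximizes $\Phi_0$. For $\epsilon>0$, the inequalities $\Phi_\epsilon(z^\epsilon)\ge\Phi_\epsilon(z)$ and $\Phi_0(z^\epsilon)\le\Phi_0(z)$ give
\[
\frac{v_i\cdot z_i^\epsilon}{p'\cdot z_i^\epsilon}\ge\frac{v_i\cdot z_i}{p'\cdot z_i}=\frac{V(a)}{B_i}.
\]
As $\epsilon\to0$, every limit point of $z^\epsilon$ maximizes $\Phi_0$. All such maximizers have the same reported utilities, by strict concavity of the logarithm. Hence $p'\cdot z_i^\epsilon\to B_i$. The lemma follows because $u_i(x_i)\ge v_i\cdot z_i^\epsilon$.
\end{proof}

We now extract first-order conditions from a Nash equilibrium. They hold on level sets rather than good by good.

\begin{lemma}\label{lem:level}
Let $(p,x)$ be the outcome of a Nash equilibrium. Goods of price zero are worthless to all agents and may be ignored. For each agent $i$ there are $\lambda\ge0$ and numbers $\hv_j\ge v_{ij}$ and $\xi_j\in[0,1]$ such that:
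\begin{enumerate}
\item[(a)] $\lambda p_j\ge\hv_j(1-\xi_j)$, with equality if $\xi_j>0$;
\item[(b)] $u_i(x_i)=\lambda B_i+\sum_j\hv_j\xi_jx_{ij}$;
\item[(c)] $\sum_{j:\,\xi_j>\theta}\hv_j(x_{ij}-\xi_j)\ge0$ for every $\theta\ge0$;
\item[(d)] for each $k\ne i$, the number $\xi_j$ is the same for all goods $j$ with $x_{kj}>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A good of price zero is reported by nobody, so agent $i$ can win all of it by moving an arbitrarily small amount of money there. By \eqref{eq:withdraw} and Lemma~\ref{lem:tie}, it is worthless to her. From now on we assume $p>0$.

Let $b_j=p_jx_{ij}$, $r_j=v_{ij}/p_j$, and $\lambda=\min\{r_j:b_j>0\}$. Draw an arc $j\to j'$ whenever some agent other than $i$ spends on $j$ and has $j'$ among her best goods. Call that agent a witness of the arc. Define
\[
\hr_j=\max\{r_l:\text{there is a path, possibly empty, from $l$ to $j$}\}.
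\]
Put $\hv_j=\hr_jp_j$. Put $\xi_j=1-\lambda/\hr_j$ if $\hr_j>\lambda$, and $\xi_j=0$ otherwise. Then $\hv_j\ge v_{ij}$ and (a) holds. The numbers $\hr_j$ are non-decreasing along arcs, and two goods bought by the same agent $k\neq i$ are joined by arcs in both directions. This gives (d).

Given a path from $l$ to $j$, a \emph{shift} of size $\delta$ is the following change. A witness of each arc moves $\delta$ from the tail of the arc to its head, and agent $i$ moves $\delta$ from $j$ to $l$. Prices do not change. If $b_j>0$, a small shift is feasible and changes the value by $\delta(r_l-r_j)$. By Lemma~\ref{lem:tie}, we therefore have $\hr_j=r_j\ge\lambda$ whenever $b_j>0$. For these goods $v_{ij}=\hv_j=\lambda p_j+\hv_j\xi_j$, which gives (b).

For (c), let $S=\{j:\xi_j>\theta\}$. Since $\xi_j$ is a non-decreasing function of $\hr_j$, no arc leaves $S$. Let agent $i$ add $\epsilon p_j$ to each $j\in S$, and multiply the prices in $S$ by $1+\epsilon$. Any other agent who spends on $S$ has all her best goods in $S$, so for small $\epsilon$ her best goods are unchanged. An agent who does not spend on $S$ still buys only best goods. The new prices therefore support the new position.

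Next, for each $j\in S$, choose a path to $j$ from a good $l$ with $r_l=\hr_j$, and perform a shift of size $\epsilon p_j$. The value of $\hr$ is constant on this path, so the path lies in $S$. All these shifts are simultaneously feasible for small $\epsilon$. The resulting position is at least $b$ in every coordinate, has total $B_i+\epsilon p(S)$, and has value
\[
\sum_{j\notin S}\hr_jb_j+\sum_{j\in S}\hr_j\frac{b_j+\epsilon p_j}{1+\epsilon}
=u_i(x_i)+\frac{\epsilon}{1+\epsilon}\sum_{j\in S}\hv_j(1-x_{ij}).
\]
Finally, withdraw $\epsilon p(S)$ from a good with $b_j>0$ and $r_j=\lambda$. By \eqref{eq:withdraw}, this loses at most $\epsilon\lambda p(S)$. Applying Lemma~\ref{lem:tie} and letting $\epsilon\to0$, we obtain
\[
\sum_{j\in S}\hv_j(1-x_{ij})\le\lambda p(S)=\sum_{j\in S}\hv_j(1-\xi_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fisherUB}]
Fix an agent $i$ and suppose that $2t\,(p\cdot y)\le B_i$. Integrating (c) over $\theta\in[0,1]$ gives $\sum_j\hv_j\xi_j(x_{ij}-\xi_j)\ge0$. Using (b), then (a), and then \eqref{eq:id}, we get
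\begin{equation}\label{eq:chain}
u_i(x_i)\ \ge\ \lambda B_i+\sum_j\hv_j\xi_j^2
\ \ge\ \sum_j\hv_j\big(2t(1-\xi_j)y_j+\xi_j^2\big)
\ =\ t(2-t)\,\hv\cdot y+D,
\end{equation}
where
\[
D=\sum_j\hv_j\big(y_j(t-\xi_j)^2+(1-y_j)\xi_j^2\big)\ge0 .
\]
Since $\hv\ge v_i$, the outcome is secure, and Lemma~\ref{lem:sum} applies.
\end{proof}

This proof did not use property (d). That property prevents \eqref{eq:chain} from being nearly tight for too many agents at once, which yields the following result. Its proof is in Appendix~\ref{app:strict}.

\begin{theorem}\label{thm:strict}
There is an absolute constant $\Gamma'<\Gamma$ such that the Fisher market mechanism with linear valuations has price of anarchy at most $\Gamma'$.
\end{theorem}

The next theorem shows that little room remains.

\begin{theorem}\label{thm:fisherLB}
Under every tie-breaking rule, the Fisher market mechanism with linear valuations has price of anarchy greater than $1.499$. With equal budgets it is greater than $1.49$.
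\end{theorem}
\begin{proof}
Let $k$ be large, $P=21/10$, and $w=1/(2e)$. There is a good $h$, and for each $l=1,\dots,k$ there are goods $g_l,d_l$ and agents $A_l,T_l,W_l$. Their budgets are $1$, $w$, and $P-\frac12-w$, so $\cB=k(P+\frac12)$. Consider the prices
\[
p_h=k/2,\qquad p_{d_l}=1/k,\qquad p_{g_l}=P-1/k .
\]
Agent $A_l$ spends $\frac12$ on $g_l$ and $\frac12$ on $h$. Agent $T_l$ spends everything on $g_l$. Agent $W_l$ buys all of $d_l$ and spends the rest on $g_l$. Each agent reports $p_j$ for the goods she buys and zero for the others. This is a market equilibrium of the reports. It is the only one, because equilibrium prices are unique and the graph of positive reports is a tree.

The true valuations are as follows, where $P'=\cB-P$ and unlisted values are zero. Agent $W_l$ values only $d_l$. Agent $T_l$ values $g_l$ and $h$ at their prices. Agent $A_l$ values $g_l$ at $p_{g_l}P/(P-\frac12)$ and $h$ at $p_hP'/(P'-\frac12)$.

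We check that the reports form a Nash equilibrium. Agent $W_l$ already has everything she wants. By \eqref{eq:withdraw}, withdrawing money from worthless goods does not lower the value of a position. So for $A_l$ and $T_l$ it suffices to consider positions with $\beta$ on $g_l$ and $\beta'$ on $h$, where $\beta+\beta'$ is at most the budget. In each case we exhibit the supporting prices. The other agents spend as follows: each $W$-agent pays for her $d$-good and puts the rest on her $g$-good, each $T$-agent stays on her $g$-good, and each $A$-agent pays the balance of her $g$-good and puts the rest on $h$.

If $A_l$ deviates, multiply the prices of $g_l$ and $d_l$ by $(P-\frac12+\beta)/P$, and all other prices by $(P'-\frac12+\beta')/P'$. The balances are $\frac12+O(1/k)$, so they lie in $(0,1)$, and all goods clear. The value of the position is
\[
\frac{P^2}{P-\frac12}\cdot\frac{\beta}{P-\frac12+\beta}
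+\frac{P'^2}{P'-\frac12}\cdot\frac{\beta'}{P'-\frac12+\beta'} .
\]
Both terms are increasing and concave, with derivative $1$ at $\frac12$. Thus $\beta=\beta'=\frac12$ is optimal.

If $T_l$ deviates, multiply all prices by $\alpha=(\cB-w+\beta+\beta')/\cB$. The balance paid by $A_l$ is $\frac12+w-\beta+O(1/k)$, and the other balances are $\frac12+O(1/k)$. Again they lie in $(0,1)$ and all goods clear. The value is $(\beta+\beta')/\alpha\le w$, and $w$ is her current utility.

Now give $g_l$ to $A_l$, $d_l$ to $W_l$, and a $1/k$ share of $h$ to $T_l$. The utility of $W_l$ is unchanged and that of $T_l$ grows by the factor $e$. As $k\to\infty$, the utility of $A_l$ grows by a factor tending to $4P^2/(4P-1)=441/185$. Hence the logarithm of the price of anarchy is at least
\[
\frac{\ln(441/185)+1/(2e)}{13/5}>0.40485>\ln1.499 .
\]

For equal budgets, take $P=5/2$ and $k$ divisible by $4$. Replace $T_l$ and $W_l$ by two $W$-agents of budget $1$, each with her own $d$-good of price $1/(2k)$. Add $k/4$ agents of budget $1$ who value and report only $h$, so that $p_h=3k/4$ and $\cB=13k/4$. The same checks apply, with the new agents treated like $T_l$. Give each $g_l$ to $A_l$ and divide $h$ equally among the new agents. In the limit their utilities grow by the factors $25/9$ and $3$, respectively, so the ratio tends to $\big(3\,(25/9)^4\big)^{1/13}>1.49$.
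\end{proof}

\subsection{Fisher Market: Beyond Perfect Substitutes}

The upper bound extends to the rest of the substitutes range, even when the true valuations lie outside the class of allowed reports. The proof is in Appendix~\ref{app:ces}.

\begin{theorem}\label{thm:ces}
Let the reports be CES with exponent $\rho\in(0,1)$, and let the true valuations be concave. Every Nash equilibrium outcome of the Fisher market mechanism is secure at its prices. Hence the price of anarchy is at most $\Gamma$.
\end{theorem}

\section{The Trading Post Mechanism}

In Trading Post, agent $i$ chooses bids $b_i\in\R^m_{\ge0}$ with $\sum_jb_{ij}=B_i$. The price of good $j$ is $p_j=\sum_ib_{ij}$, and agent $i$ receives $x_{ij}=b_{ij}/p_j$, with $0/0=0$. Theorems~\ref{thm:tpUB} and~\ref{thm:tpLB} together show that the price of anarchy is exactly $\Gamma$, both for linear and for concave valuations.

\subsection{Trading Post: Concave Valuations}

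The upper bound requires no differentiability and no assumption on the competition for goods.

\begin{theorem}\label{thm:tpUB}
With concave valuations, every Nash equilibrium outcome of Trading Post is secure at its prices. Hence the price of anarchy is at most $\Gamma$.
\end{theorem}
\begin{proof}
Fix an agent $i$. Let $q_j=p_j-b_{ij}$ and $J=\{j:q_j>0\}$. For a bundle $z$ with $z_j<1$ on $J$, let
\[
C(z)=\sum_{j\in J}\frac{q_jz_j}{1-z_j}.
\]
This is the money she needs in order to obtain $z_j$ of every $j\in J$. If $C(z)<B_i$, she can obtain at least $z$ on all goods, by placing these bids and spreading the remainder evenly over $M$.

Take a bundle $y$ and $t\in(0,1]$ with $2t\,(p\cdot y)<B_i$. Put $\kappa=t(2-t)\le1$ and
\[
z^\epsilon=(1-\epsilon)x_i+\epsilon\kappa y .
\]
We claim that $C(z^\epsilon)<B_i$ for small $\epsilon>0$. We have $C(x_i)=\sum_{j\in J}b_{ij}\le B_i$, and if this inequality is strict the claim follows by continuity. Otherwise, use $q_j=p_j(1-x_{ij})$ and apply \eqref{eq:id} with $\xi=x_{ij}$:
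\[
\frac{d}{d\epsilon}C(z^\epsilon)\Big|_{\epsilon=0}
=\sum_{j\in J}p_j\,\frac{\kappa y_j-x_{ij}}{1-x_{ij}}
\le\sum_{j\in J}p_j(2ty_j-x_{ij})
\le2t\,(p\cdot y)-B_i<0 .
\]
This proves the claim. The equilibrium condition, together with monotonicity, concavity, and $u_i(0)\ge0$, now gives
\begin{equation}\label{eq:concave}
u_i(x_i)\ge u_i(z^\epsilon)\ge(1-\epsilon)u_i(x_i)+\epsilon\kappa\,u_i(y).
\end{equation}
So $u_i(x_i)\ge\kappa u_i(y)$. The case $2t\,(p\cdot y)=B_i$ follows by approaching $t$ from below, and Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\subsection{Trading Post: Perfect Substitutes}

With linear valuations, Trading Post has a Nash equilibrium whenever every good is valued positively by at least two agents \cite{FLZ}. Our lower bound satisfies this condition and applies to every equilibrium. It therefore shows that the price of stability is also $\Gamma$.

\begin{theorem}\label{thm:tpLB}
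For every $\epsilon>0$ there is an instance with equal budgets and strictly positive linear valuations in which every Nash equilibrium outcome $x$ of Trading Post satisfies $\NSW(x^*)\ge(\Gamma-\epsilon)\NSW(x)$.
\end{theorem}
\begin{proof}
Take $n$ agents with unit budgets and $n$ goods, where $n$ is large. Let $k=\lfloor2\tau n\rfloor$ and $r=1/(1-\tau)\in(1,4/3)$. Define
\[
v_{ii}=\begin{cases}r&i\le k,\\ n^2&i>k,\end{cases}
\qquad\text{and, for $j\ne i$,}\qquad
v_{ij}=\begin{cases}1&j\le k,\\ 1/n&j>k.\end{cases}
\]

Consider any Nash equilibrium. Every good has at least two bidders. Indeed, a good with no bidder could be won with an arbitrarily small bid, and a sole bidder could move half of her bid to a good on which someone else bids. The first-order conditions therefore give numbers $\lambda_i>0$ with
\begin{equation}\label{eq:kkt}
v_{ij}(1-x_{ij})\le\lambda_ip_j,\qquad\text{with equality if }x_{ij}>0 .
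\end{equation}
Let $a$ be an agent with the smallest multiplier, and write $\lambda=\lambda_a$. Each good $j$ has a bidder $i\ne j$, so $\lambda p_j\le1$ for $j\le k$ and $\lambda p_j\le1/n$ for $j>k$. The prices sum to $n$, and hence $\lambda\le(k+1)/n$.

For $j\le k$ put $d_j=1-\lambda p_j\ge0$. By \eqref{eq:kkt}, $d_j\le x_{aj}$. The first $k$ agents have total utility at most $rk+1\le2k$, so one of them has utility at most $2$. By copying the bids of $a$, this agent would obtain at least $b_{aj}/(b_{aj}+p_j)\ge x_{aj}/2$ of each good $j$. Therefore
\[
\sum_{j\le k}d_j\le\sum_{j\le k}x_{aj}\le4 .
\]
It follows that
\[
\sum_{i,j\le k}x_{ij}=\sum_{i,j\le k}x_{ij}(\lambda p_j+d_j)\le\lambda k+4 .
\]
Moreover, $x_{ii}\le\tau+d_i$ for $i\le k$, because $x_{ii}>0$ implies $r(1-x_{ii})=\lambda_ip_i\ge1-d_i$. The goods $j>k$ contribute at most $1$ to the total utility of the first $k$ agents. Altogether,
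\[
\frac1k\sum_{i\le k}u_i(x_i)\le\frac{1+(\lambda k+4)+(r-1)(\tau k+4)}{k}
\le2\tau+(r-1)\tau+o(1)=r\,\tau(2-\tau)+o(1),
\]
where the error term does not depend on the equilibrium. The same bound holds for the geometric mean of these $k$ utilities. Every other agent has utility at most $n^2+n$.

Giving good $i$ to agent $i$ yields the utilities $r$ and $n^2$ in the two groups. Since $k/n\to2\tau$,
\[
\frac{\NSW(x^*)}{\NSW(x)}\ge\big(\tau(2-\tau)\big)^{-2\tau}-o(1)=\Gamma-o(1).\qedhere
\]
\end{proof}

\subsection{Trading Post: Beyond Pure Nash Equilibria}

A \emph{correlated equilibrium} is a distribution over bid profiles in which, almost surely, each $b_i$ is a best response to the conditional distribution of the other bids given $b_i$. Mixed Nash equilibria are a special case. We evaluate a random outcome by the NSW of the expected utilities.

\begin{theorem}\label{thm:corr}
With linear valuations, every correlated equilibrium of Trading Post satisfies
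\[
\NSW(x^*)\le\Gamma\prod_i\E[u_i(x_i)]^{B_i/\cB}.
\]
\end{theorem}
\begin{proof}
Fix an agent $i$ and a bundle $y$. Until the last step, all expectations are conditional on $b_i$. Let
\[
q_j=p_j-b_{ij},\qquad \bar p_j=\E[p_j],\qquad \bar x_j=\E[x_{ij}],\qquad \chi_j=\E[x_{ij}^2].
\]
If $v_{ij}>0$, then $p_j>0$ almost surely, since otherwise an arbitrarily small bid would bring a fixed gain. The first-order conditions give $\lambda\ge0$ such that $v_{ij}\E[q_j/p_j^2]\le\lambda$, with equality if $b_{ij}>0$. Here the left side is read as zero when $v_{ij}=0$.

Multiplying by $b_{ij}$ gives $\lambda b_{ij}=v_{ij}(\bar x_j-\chi_j)$. Multiplying by $\E[q_j]$ and using the Cauchy--Schwarz inequality gives $\lambda\E[q_j]\ge v_{ij}(1-\bar x_j)^2$. Hence
\[
\E[u_i(x_i)]=\lambda B_i+\sum_jv_{ij}\chi_j,
\qquad
\lambda\bar p_j\ge v_{ij}\big((1-\bar x_j)^2+\bar x_j-\chi_j\big).
\]

Let $c=\bar p\cdot y/B_i$. We claim that $\E[u_i(x_i)]\ge\Gamma^{-c}u_i(y)$. If $c=0$, then $u_i(y)=0$. Otherwise, substituting $B_i=\bar p\cdot y/c$ and using $y_j\le1$,
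\[
\E[u_i(x_i)]\ge\sum_jv_{ij}y_j\left[\chi_j+\frac{(1-\bar x_j)^2+\bar x_j-\chi_j}{c}\right].
\]
If $c\ge1$, then $\chi_j\ge\bar x_j^2$ shows that the bracket is at least
\[
\bar x_j^2+\frac{1-\bar x_j}{c}\ge\frac1c-\frac1{4c^2}=e^{-c\,\ell(1/(2c))}\ge\Gamma^{-c}.
\]
If $c<1$, then $\chi_j\le\bar x_j$ shows that it is at least
\[
\bar x_j+\frac{(1-\bar x_j)^2}{c}\ge1-\frac c4\ge(3/4)^c\ge\Gamma^{-c}.
\]
This proves the claim. Now take $y=x_i^*$ and average over $b_i$. By Jensen's inequality, the unconditional expectations satisfy $\E[u_i(x_i)]\ge\Gamma^{-\E[p]\cdot x_i^*/B_i}\,u_i(x_i^*)$. Multiplying as in Lemma~\ref{lem:sum} proves the theorem.
\end{proof}

Two examples mark the limits of this theorem. The first concerns \emph{coarse} correlated equilibria, in which an agent only has to do as well as she would with any fixed bid vector.

\begin{example}
Let $k\ge50$ be even. There are $3k$ agents with unit budgets. Agent $i\le k$ values good $i$ at $9/5$ and the other goods in $\{1,\dots,k\}$ at $1$. Each remaining agent values only a private good of her own. Choose a uniformly random half of the goods $1,\dots,k$. The first $k$ agents spread their budgets evenly over this half. Each remaining agent bids $1/k$ on her private good, which gives her maximum utility, and spreads the rest evenly over the other half.

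An agent $i\le k$ has expected utility $\frac12+\frac{2}{5k}$. On each of the first $k$ goods, the other bids total $2(1-1/k)$ or $4(1-1/k)$ with equal probability. So a fixed deviation with $\beta$ on good $i$ earns at most $\frac{k}{k-1}\phi(\beta)$, where
\[
\phi(\beta)=\frac9{10}\Big(\frac{\beta}{\beta+2}+\frac{\beta}{\beta+4}\Big)+\frac38(1-\beta).
\]
This function is concave, with $\phi'(3/4)>0$, $\phi(1)=0.48$, and $\phi'(1)=-0.031$. Hence $\phi<0.49$ on $[0,1]$, and the distribution is a coarse correlated equilibrium. Giving every agent her own good improves the NSW by a factor tending to $(18/5)^{1/3}>1.53>\Gamma$.
\end{example}

The second shows that for mixed equilibria some restriction on the valuations is necessary.

\begin{example}
Two agents have unit budgets, with $u_1(z)=\min(z_1,\dots,z_k)$ and $u_2(z)=z_{k+1}$. Agent $2$ bids $\frac12$ on good $k+1$ and $\frac12$ on a uniformly random other good. The expected utility of agent $1$ is at most $\frac1k\sum_{j\le k}b_{1j}/(b_{1j}+\frac12)\le2/(k+2)$, and equal bids on the first $k$ goods attain this bound. This mixed Nash equilibrium loses a factor $\sqrt{(k+2)/2}$.
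\end{example}

\section{Fairness Guarantees}

Taking $t=1/2$ in the definition of security shows that strategic outcomes are approximate market equilibria, however small the market is.

\begin{corollary}
In the settings of Theorems~\ref{thm:fisherUB}, \ref{thm:ces}, and~\ref{thm:tpUB}, every agent at a Nash equilibrium obtains at least $3/4$ of her value for any bundle in $[0,1]^m$ that she can afford at the equilibrium prices.
\end{corollary}

For Trading Post this fraction is optimal. Take $n$ goods and $n$ agents with unit budgets. Let agent $i$ bid $\frac12$ on good $i$ and spread the rest evenly over the other goods, so that all prices equal $1$. With $v_{ij}=1/(1-x_{ij})$, condition \eqref{eq:kkt} holds with $\lambda_i=1$. Each payoff is concave in the agent's own bids, so this is a Nash equilibrium. Agent $i$ can afford all of good $i$, which is worth $2$ to her, while her utility tends to $3/2$ as $n$ grows.

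\section{Discussion}

For concave valuations, the guarantee of Trading Post is within five percent of the best possible. Indeed, any deterministic mechanism that has a pure equilibrium on the following instance has price of anarchy at least $e^{1/e}$, by an argument in the spirit of the example in \cite{GTV}. Take one good, equal budgets, and $u_i(z)=z$, and fix an equilibrium. Keep the valuations of the $k=\lfloor n/e\rfloor$ agents with the smallest shares, and replace the others by $z^\epsilon$. Ordinal preferences are unchanged, so the equilibrium persists, and its NSW is at most $n^{-k/n}$. The optimum tends to $k^{-k/n}$ as $\epsilon\to0$, and $(n/k)^{k/n}\to e^{1/e}$.

Two constants remain open for linear valuations. One is the price of anarchy of the Fisher market mechanism, which lies strictly between $1.499$ and $\Gamma$. The other is the worst-case loss of Trading Post at coarse correlated equilibria.

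\appendix

\section{Fisher Market: Perfect Substitutes}\label{app:strict}

\textsc{Theorem}~\ref{thm:strict} (restated). \emph{There is an absolute constant $\Gamma'<\Gamma$ such that the Fisher market mechanism with linear valuations has price of anarchy at most $\Gamma'$.}
\medskip

We first describe the agents for whom the bound of Lemma~\ref{lem:sum} is nearly tight.

\begin{lemma}\label{lem:stab}
There is an absolute constant $\eta\in(0,\mu)$ with the following property. Consider an agent $i$ at a Nash equilibrium, with spending vector $b$ and with $\xi$ as in Lemma~\ref{lem:level}. Let $y$ be a bundle, $c=p\cdot y/B_i$, and $H=\{j:\xi_j>1/5\}$. If $u_i(y)>e^{(\mu-\eta)c}u_i(x_i)$, then
\[
c\le3,\qquad \tfrac14B_i\le b(H)\le\tfrac34B_i,\qquad \sum_jp_j\,|\mathbf 1_H(j)-y_j|\le\tfrac18B_i .
\]
\end{lemma}
\begin{proof}
Take any sequence of examples that satisfy the hypothesis with $\eta\to0$. It suffices to show that the conclusions eventually hold. Security implies $u_i(x_i)>0$, so we can choose units of money and utility in which $B_i=u_i(x_i)=1$. Since $u_i(y)>1$, security also gives $c>1/2$. With $t=1/(2c)$, inequality \eqref{eq:chain} yields
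\[
e^{(\mu-\eta)c}<\hv\cdot y\le\frac1{t(2-t)}=e^{c\ell(t)} .
\]
Hence $\ell(t)\to\mu$. It follows that $t\to\tau$, that $c\to1/(2\tau)<3$, and that $\hv\cdot y\to1/(\tau(2-\tau))$.

Consequently $D\to0$, and the slack in each inequality of \eqref{eq:chain} tends to zero:
\begin{equation}\label{eq:slack}
\lambda+\sum_j\hv_j\xi_j^2\to1,\qquad \sum_jy_j\big(\lambda p_j-\hv_j(1-\xi_j)\big)\to0 .
\end{equation}
The terms of the last sum are nonnegative. From $D\to0$ and $1/5<\tau<1/4$ we get
\begin{equation}\label{eq:small}
\sum_{j\in H}\hv_j(1-y_j)\to0,\qquad \sum_{j\notin H}\hv_jy_j\to0,\qquad \sum_{j:\,\xi_j>1/2}\hv_j\to0 .
\end{equation}
The Cauchy--Schwarz inequality also gives $\sum_j\hv_jy_j|\xi_j-\tau|\to0$. Together with $\sum_j\hv_j(1-y_j)\xi_j^2\le D$, this shows that
\[
\sum_{j\in H}\hv_jy_j\xi_j\to\frac1{2-\tau},\qquad
\sum_j\hv_j\xi_j^2\to\frac{\tau}{2-\tau},\qquad
\lambda\to\frac{2(1-\tau)}{2-\tau}\in(0,1).
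\]

On $H$ we have $\lambda p_j=\hv_j(1-\xi_j)\le\hv_j$. Thus \eqref{eq:slack} and \eqref{eq:small} imply $\sum_jp_j|\mathbf 1_H(j)-y_j|\to0$.

For $j\in H$ we have $\hv_j\xi_jx_{ij}=\lambda b_j\xi_j/(1-\xi_j)\ge\lambda b_j/4$. By Lemma~\ref{lem:level}(b),
\[
b(H)\le\frac{4(1-\lambda)}{\lambda}\to\frac{2\tau}{1-\tau}<\frac34 .
\]
Finally, $\hv_jx_{ij}\le2\lambda b_j\le2b_j$ when $\xi_j\le1/2$. By \eqref{eq:small} and Lemma~\ref{lem:level}(c),
\[
2b(H)+o(1)\ge\sum_{j\in H}\hv_jx_{ij}\ge\sum_{j\in H}\hv_j\xi_j\ge\frac1{2-\tau}-o(1).
\]
So $b(H)>1/4$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Fix a Nash equilibrium. Let $T$ be the set of agents $i$ who satisfy the hypothesis of Lemma~\ref{lem:stab} with $y=x_i^*$, and let $H_i$ be the corresponding sets. Put
\[
Z=\sum_{i\notin T}p\cdot x_i^*,\qquad N_j=|\{i\in T:j\in H_i\}| .
\]

Let $i\in T$. By Lemma~\ref{lem:level}(d), each $H_k$ with $k\ne i$ contains all or none of the goods that $i$ buys. So for some integer $N$, the goods she buys have $N_j=N+1$ inside $H_i$ and $N_j=N$ outside $H_i$. One of these two values differs from $1$. Hence she spends at least $B_i/4$ on goods with $N_j\ne1$. Summing over $T$ and using $\sum_ix^*_{ij}=1$,
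\[
\frac14\sum_{i\in T}B_i\le\sum_jp_j|N_j-1|
\le\sum_{i\in T}\sum_jp_j|\mathbf 1_{H_i}(j)-x^*_{ij}|+Z
\le\frac18\sum_{i\in T}B_i+Z .
\]
Therefore $\sum_{i\in T}B_i\le8Z$, and
\[
\cB=\sum_ip\cdot x_i^*\le3\sum_{i\in T}B_i+Z\le25Z .
\]
Applying Lemma~\ref{lem:sum} to the agents in $T$, and the definition of $T$ to the others, we obtain
\[
\sum_iB_i\ln\frac{u_i(x_i^*)}{u_i(x_i)}\le\mu\cB-\eta Z\le\Big(\mu-\frac\eta{25}\Big)\cB .
\]
We may thus take $\Gamma'=\Gamma e^{-\eta/25}$.
\end{proof}

\section{Fisher Market: Beyond Perfect Substitutes}\label{app:ces}

\textsc{Theorem}~\ref{thm:ces} (restated). \emph{Let the reports be CES with exponent $\rho\in(0,1)$, and let the true valuations be concave. Every Nash equilibrium outcome of the Fisher market mechanism is secure at its prices. Hence the price of anarchy is at most $\Gamma$.}

\begin{proof}
Let $\sigma=\rho/(1-\rho)$. At prices $\pi$, the fraction $f_{kj}$ of her budget that agent $k$ spends on good $j$ is proportional to $s_{kj}^{1+\sigma}\pi_j^{-\sigma}$. The market equilibrium allocation is unique for every profile of reports, since the logarithm of each reported valuation is strictly concave in the goods on which it depends.

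Fix a Nash equilibrium with outcome $(p,x)$, and an agent $i$. Let $J$ be the set of goods reported by the others, and let $q_j(\pi)>0$ be their total spending on $j\in J$. At $\pi=p$, the matrix
\[
L_{jl}=-\frac{\partial q_j}{\partial\ln\pi_l}=\sigma\sum_{k\ne i}B_k\big(f_{kj}\mathbf 1_{j=l}-f_{kj}f_{kl}\big)\qquad(j,l\in J)
\]
is symmetric, with zero row sums and nonpositive off-diagonal entries. Let $P$ and $Q$ be the diagonal matrices with entries $p_j$ and $q_j=q_j(p)$, for $j\in J$. Then $L+Q$ is positive definite.

The quantity of good $j\in J$ left for agent $i$ is $z_j=1-q_j(\pi)/\pi_j$. The Jacobian of $z$ with respect to $\ln\pi$ at $p$ is the invertible matrix $P^{-1}(L+Q)$. Near $x_i$, the prices on $J$ are therefore smooth functions of $(z_j)_{j\in J}$, and so is the cost
\[
C(z)=\sum_{j\in J}\pi_jz_j=\pi(J)-\sum_{k\ne i}B_k .
\]
Its partial derivatives at $x_i$ are $\hv_j=p_j\hr_j$, where $(L+Q)\hr=p$ on $J$. At an index $j$ that minimizes $\hr_j$ we have $(L\hr)_j\le0$, and so $q_j\hr_j\ge p_j\ge q_j$. Hence $\hr\ge1$. Put $\xi_j=1-1/\hr_j$. Since $\xi_j$ is an increasing function of $\hr_j$,
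\begin{equation}\label{eq:lap}
\sum_{j\in J}\hv_j\xi_j(x_{ij}-\xi_j)=\sum_{j\in J}\xi_j(p_j-q_j\hr_j)=\xi^{\top}L\hr
=\sum_{j<l}(-L_{jl})(\xi_j-\xi_l)(\hr_j-\hr_l)\ge0 .
\end{equation}

Take a bundle $y$ and $t\in(0,1]$ with $2t\,(p\cdot y)<B_i$. As in Theorem~\ref{thm:tpUB}, put $\kappa=t(2-t)$ and $z^\epsilon=(1-\epsilon)x_i+\epsilon\kappa y$. We claim that $C(z^\epsilon)<B_i$ for small $\epsilon>0$. This is clear if $C(x_i)<B_i$. If $C(x_i)=B_i$, then $p_j=\hv_j(1-\xi_j)$, \eqref{eq:lap}, and \eqref{eq:id} give
\[
\sum_{j\in J}\hv_jx_{ij}=B_i+\sum_{j\in J}\hv_j\xi_jx_{ij}
>\sum_{j\in J}\hv_j\big(2t(1-\xi_j)y_j+\xi_j^2\big)\ge\kappa\sum_{j\in J}\hv_jy_j .
\]
So the derivative of $C(z^\epsilon)$ at zero is negative, and the claim follows.

It remains to obtain at least $z^\epsilon$ through a report. If $J\ne M$, let agent $i$ buy $z^\epsilon$ on $J$ and spread her remaining money evenly over $M\setminus J$, winning those goods entirely. If $J=M$, then $C(x_i)=B_i$, the function $C$ is increasing near $x_i$, and $z^\epsilon+\epsilon\mathbf 1\ge x_i$. Some bundle between $z^\epsilon$ and $z^\epsilon+\epsilon\mathbf 1$ therefore costs exactly $B_i$. In both cases we have positive prices $\pi$ and a spending vector $a$ of total $B_i$ that clears the market and buys at least $z^\epsilon$. The report given by $s_{ij}^{1+\sigma}=a_j\pi_j^\sigma$ makes this outcome the market equilibrium. We conclude by \eqref{eq:concave}, exactly as in Theorem~\ref{thm:tpUB}.
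\end{proof}

\end{document}
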